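# Interaction Energy of a Resonant Fermi Gas with a Large Effective Range beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy of a two-component Fermi gas near a narrow Feshbach resonance through first order beyond mean-field theory, with a proven error bound. The result holds for the zero-range two-channel model in the thermodynamic limit, on both sides of the resonance and at its center. When the molecular level lies above twice the Fermi energy, it justifies the mean-field formula built from the energy-dependent scattering amplitude. At lower detuning, it shows how pairing removes the pole of that formula. On resonance, the energy in units of the free-gas value is $0.690\,(k_FR^*)^{-5/4}-c\,(k_FR^*)^{-2}$ up to smaller terms. Here $-2R^*$ is the effective range, and $c$ is an explicit constant between $0.70$ and $0.78$.

---

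At a broad Feshbach resonance, the ground-state energy of a two-component Fermi gas is a fixed fraction, about $0.37$, of the free-gas value [1]. A narrow resonance introduces a second length, $R^*=-r_{\rm eff}/2$ [2], which can exceed the interparticle spacing. The equation of state then depends on $k_FR^*$. A similar dependence on the effective range matters for neutron matter [3].

Hazlett, Zhang, Stites, and O'Hara realized such a gas in $^6$Li [4]. They showed that its interaction energy follows a mean-field average of the energy-dependent scattering amplitude, except very close to resonance, where they suggested that correlations are needed. Their formula carries no error estimate, and a virial calculation [5] did not describe their data quantitatively.

For $k_FR^*\gg1$, Gurarie and Radzihovsky argued from perturbation theory that BCS theory becomes exact [6]. Corrections to it have been computed by quantum Monte Carlo for $k_F|r_{\rm eff}|\le2$ [7] and, numerically, in the Gaussian pair fluctuation approximation [8]. On the rigorous side, Goto recently proved stability and the existence of the thermodynamic limit for $R^*=0$ [9]. At infinite scattering length, that work places the energy between zero and the free-gas value.

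In this Letter, we prove an asymptotic formula for the ground-state energy that includes the first correlation term and is uniform across the resonance. This term is the one suggested by second-order perturbation theory about the BCS state, and it is contained formally in the approximation of Ref. [8]. To our knowledge, neither its validity nor the resulting two-term law on resonance has been established before. We first write the Hamiltonian as a sum of squares built from heat kernels. We then switch on the molecular modes continuously and follow the energy. Completing squares so that anticommutators cancel the quartic terms is an idea we take from Refs. [10,11]. The second step uses the standard pull-through formula [12].

We set $\hbar=2m=1$ and regularize on a periodic cubic lattice of spacing $h$ and side $L$. We write $\int dx=h^3\sum_x$ and $\int_k=L^{-3}\sum_k$. A function of momentum acts on a field as a Fourier multiplier. For atoms $\psi_s$ and closed-channel molecules $b$, the grand-canonical Hamiltonian is

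$$
K=\int dx\Big[\sum_s\psi_s^\dagger\xi\psi_s+b^\dagger(\omega+\nu_0-2\mu)b+g\,(b^\dagger\psi_\downarrow\psi_\uparrow+{\rm h.c.})\Big].\tag{1}
$$

Here $\epsilon_k=4h^{-2}\sum_i\sin^2(hk_i/2)$, $\xi_k=\epsilon_k-\mu$, and $\omega_q=\epsilon_q/2$. The bare detuning is $\nu_0=\nu+g^2\int_{\rm BZ}d^3k/[(2\pi)^3\,2\epsilon_k]$. As $h\to0$, the scattering amplitude becomes

$$
f(k)=-\frac1{a^{-1}+R^*k^2+ik},\qquad R^*=\frac{16\pi}{g^2},\qquad \frac1a=-\frac{8\pi\nu}{g^2}.\tag{2}
$$

Background scattering is omitted. Let $\Omega$ be any limit point of the lowest eigenvalue of $K/L^3$ as $L\to\infty$ and then $h\to0$.

In the continuum, put $E_k=(\xi_k^2+\Delta^2)^{1/2}$ and $v_k^2=(1-\xi_k/E_k)/2$. The gap $\Delta$ solves

$$
\frac{\nu-2\mu}{g^2}=\int_k\Big(\frac1{2E_k}-\frac1{2k^2}\Big),\tag{3}
$$

with $\Delta=0$ if there is no positive solution. Let $\kappa=\max(|\mu|,\Delta)^{1/2}$. Our main result is the following.

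*There is an absolute constant $C$ such that, for all $\mu$ and $\nu$ with $\kappa R^*\ge C$,*

$$
\big|\Omega-\Omega_{\rm BCS}+g^2I\big|\le C\kappa^5(\kappa R^*)^{-21/20},\tag{4}
$$

*where*

$$
\Omega_{\rm BCS}=-\int_k\frac{(E_k-\xi_k)^2}{2E_k},\qquad
I=\int_k\int_p\frac{v_k^2v_p^2}{E_k+E_p+\frac12|k+p|^2+(\nu-2\mu)_+}.\tag{5}
$$

Two consequences concern the energy density $e(n)=\sup_\mu[\Omega+\mu n]$ at total atom density $n=k_F^3/3\pi^2$. Let $e_0=k_F^5/5\pi^2$ be its free-gas value. For fixed $\nu/k_F^2>2$,

$$
e-e_0=-8\pi\int_{|k|<k_F}\int_{|p|<k_F}{\rm Re}\,f\big(\tfrac12|k-p|\big)+O\big(k_F^5(k_FR^*)^{-21/20}\big).\tag{6}
$$

This is the zero-temperature form of the mean-field energy of Ref. [4]. For lower positive detuning the resonant pole enters the Fermi sea, whereas the denominator in Eq. (5) stays positive. On resonance, with $X=k_FR^*\to\infty$,

$$
\frac e{e_0}=\frac{\Gamma(3/4)^2}{\sqrt\pi}\Big(\frac8{3\pi X}\Big)^{5/4}-\Big(\frac{20}{9\pi}+\frac{10\,\mathcal J}{3\pi^2}\Big)\frac1{X^2}+O(X^{-163/80}),\tag{7}
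$$

$$
\mathcal J=\int_0^1\!\!\int_0^1{\rm artanh}\frac{2\sqrt{xy(1-x^2)(1-y^2)}}{(x+y)(3+xy)}\,dx\,dy .\tag{8}
$$

The term containing $\mathcal J$ lies beyond BCS theory.

To prove Eq. (4), we choose units with $\kappa=1$. Then $g$ is small, and the claimed error is $O(g^{21/10})$. The symbol $\lesssim$ hides absolute constants and powers of $\ln(1/g)$. All estimates are uniform for small $h$ and large $L$. We fix

$$
\theta_*=g^{9/4},\qquad t=g^{7/16},\qquad M=g^{-1/10}.
$$

It is convenient to keep the gap away from zero. On the lattice, we redefine $\Delta$ and introduce $\lambda\ge0$ by

$$
\nu_0-2\mu=\lambda+g^2\int_k\frac1{2E_k},\qquad\Delta\ge g^{9/8},\qquad\lambda\,(\Delta-g^{9/8})=0.\tag{9}
$$

The solution is unique because the integral decreases with $\Delta$. As the cutoffs are removed, $\Delta$ tends to the larger of $g^{9/8}$ and the true gap. Thus $\Delta\le2$ and $|\lambda-(\nu-2\mu)_+|\lesssim g^2$.

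We may use this $\Delta$ in Eq. (5) and replace $(\nu-2\mu)_+$ by $\lambda$. Indeed, $\Omega_{\rm BCS}$ differs from the Fermi-sea value by $\int_k(E-|\xi|)^2/2E\lesssim\Delta^2$, so it changes by $\lesssim\theta_*$. In $I$, the function $v^2$ changes by $\lesssim g^{9/8}$ in $L^1$. The denominator, which exceeds $\omega_{k+p}$, changes by $d\lesssim g^{9/8}$. Since $\int_q d/[\omega_q(\omega_q+d)]\lesssim\sqrt d$, the change in $I$ is $\lesssim g^{9/16}$. The lattice versions of both integrals converge by dominated convergence.

We will use $\alpha=(E+\xi)/2$, $\beta=(E-\xi)/2$, the heat kernel $u_\tau=e^{-\tau E/2}$, and the norm $\|F\|^2=\int_kF_k^2$. We have $\beta_k\lesssim(1+k^2)^{-1}$, so $\|\beta\|\lesssim1$ and $\int_kv_k^2\lesssim1$. Also $Eu_\tau\lesssim u_{\tau/2}/\tau$. Integrating over the density of states gives

$$
\|u_\tau\|^2\lesssim\tau^{-3/2}\quad(\tau\le1),\qquad\|u_\tau\|^2\lesssim\tau^{-1}e^{-\tau\Delta/2}\quad(\tau\ge1).\tag{10}
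$$

Furthermore,

$$
\|u_\tau-u_\tau(\cdot-q)\|\lesssim(\tau+\sqrt\tau)\sqrt{\omega_q}\,\|u_{\tau/2}\|.\tag{11}
$$

This is trivial for $\tau\omega_q>1$. Otherwise it follows from the mean value theorem and $|E_k-E_{k-q}|\le2\sqrt{\epsilon_k\epsilon_q}+\epsilon_q$, with $\epsilon_k\le1+E_k$.

For fields $U,V$ and a normalized state $\Psi$, define

$$
(U,V)=L^{-3}\int dx\,\langle U(x)\Psi,V(x)\Psi\rangle,\qquad[\![U]\!]^2=(U,U),
$$

with a sum over any free spin index. Fourier multipliers act boundedly on this norm, by Parseval's identity. We use repeatedly that $(F\psi_s)(x)$ has operator norm $\|F\|$.

To expose the positivity of $K$, we embed it in a two-parameter family. Put $\bar\psi_\uparrow=\psi_\downarrow^\dagger$ and $\bar\psi_\downarrow=-\psi_\uparrow^\dagger$, and define

$$
\psi_\tau=u_\tau\psi,\qquad\bar\psi_\tau=u_\tau\bar\psi,\qquad P_\tau=\psi_{\tau\downarrow}\psi_{\tau\uparrow},\qquad\Phi=g\,e^{-\sigma\omega/2}b .
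$$

With $C_\theta=\frac12\int_\theta^\infty\|u_\tau\|^2d\tau=\int_ke^{-\theta E}/2E$, let

$$
K_{\sigma\theta}=\int dx\Big[\sum_s\psi^\dagger\xi e^{-\theta E}\psi+b^\dagger(\omega+\lambda)b+C_\theta\Phi^\dagger\Phi+\Phi^\dagger P_\theta+P_\theta^\dagger\Phi\Big].\tag{12}
$$

Here $\sigma\ge0$ and $\theta\in\{0,\theta_*\}$. By Eq. (9), $K_{00}=K$. Each $K_{\sigma\theta}$ conserves the total atom number, and each number sector is finite dimensional. The energy grows with that number, so a ground state of definite number exists. We call its energy per volume $\mathcal E_\theta(\sigma)$.

For each spin, introduce

$$
A_\tau=\alpha\psi_\tau+\tfrac12\Phi\bar\psi_\tau,\qquad B_\tau=(\beta\psi_\tau)^\dagger-\tfrac12\Phi^\dagger\bar\psi_\tau^\dagger,\tag{13}
$$

so that $A_\tau+B_\tau^\dagger=E\psi_\tau$. Normal ordering the bosons in $B_\tau^\dagger B_\tau$ gives

$$
\begin{aligned}
N_\tau&=B_\tau^\dagger B_\tau-\tfrac14[\Phi,\Phi^\dagger]\bar\psi_\tau\bar\psi_\tau^\dagger\\
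&=(\beta\psi_\tau)(\beta\psi_\tau)^\dagger+\tfrac12\big(\Phi^\dagger\bar\psi_\tau^\dagger\beta\psi_\tau+{\rm h.c.}\big)+\tfrac14\Phi^\dagger\Phi\,\bar\psi_\tau\bar\psi_\tau^\dagger .
\end{aligned}\tag{14}
$$

We then have the exact identity

$$
K_{\sigma\theta}=L^3\Omega_\theta+\int dx\Big[b^\dagger(\omega+\lambda)b+\sum_s\int_\theta^\infty(A_\tau^\dagger A_\tau+N_\tau)\,d\tau\Big],\tag{15}
$$

where $\Omega_\theta=-2\int_\theta^\infty\|\beta u_\tau\|^2d\tau$. To check it, note that $\alpha^2-\beta^2=E\xi$ produces the kinetic term. The relation $\sum_s\bar\psi_\tau^\dagger E\psi_\tau=-2\partial_\tau P_\tau$ produces the coupling. The quartic terms combine through $\{\bar\psi_\tau,\bar\psi_\tau^\dagger\}=\|u_\tau\|^2$ into $C_\theta\Phi^\dagger\Phi$. Note that $\Omega_0=\Omega_{\rm BCS}$ and $0\le\Omega_\theta-\Omega_0\lesssim\theta$.

If $\lambda=0$, take as a trial state the BCS state times the coherent state with $\Phi=\Delta$. Because $\alpha\beta=\Delta^2/4$, its energy per volume is exactly $\Omega_\theta$. If $\lambda>0$, then $\Delta^2=\theta_*$, and we take the Fermi sea with no molecules. In both cases,

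$$
\mathcal E_\theta(\sigma)-\Omega_0\lesssim\theta_*.\tag{16}
$$

To show that the squares in Eq. (15) are small, split $\Phi=\Phi_<+\Phi_>$ into modes with $\omega_q\le1$ and $\omega_q>1$. Let $A^<,B^<$ be the fields (13) with $\Phi_<$ in place of $\Phi$. Set $n_f=[\![\psi_\theta]\!]^2$ and

$$
Q^2=(b,(\omega+\lambda)b)+\int_\theta^\infty[\![A_\tau]\!]^2d\tau+\int_{\theta_*}^\infty[\![B^<_\tau]\!]^2d\tau .
$$

Both $[\![\Phi_>]\!]$ and $[\![\sqrt{\omega+\lambda}\,\Phi]\!]$ are at most $gQ$. Since $[\Phi_<,\Phi_<^\dagger]\ge0$,

$$
[\![\Phi_<\bar\psi_\tau^\dagger]\!]\le[\![\Phi_<^\dagger\bar\psi_\tau^\dagger]\!]\lesssim[\![B_\tau^<]\!]+\|\beta u_\tau\|.\tag{17}
$$

Similarly, $[\![\Phi_<\bar\psi_\tau]\!]\lesssim[\![A_\tau]\!]+\|\alpha u_\tau\|+gQ\|u_\tau\|$. The squares of $[\![\Phi_<\bar\psi_\tau^\dagger]\!]$ and $[\![\Phi_<\bar\psi_\tau]\!]$ add up to $2\|u_\tau\|^2[\![\Phi_<]\!]^2$. Integration over $1\le\tau\le2$ therefore gives $[\![\Phi]\!]\lesssim1+Q$.

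Next, integrate $[\![\alpha\psi_\tau]\!]^2\lesssim[\![A_\tau]\!]^2+\|u_\tau\|^2[\![\Phi]\!]^2$ against $\tau-\theta$ over $[\theta,\theta+1]$. The left side controls the modes with $\epsilon_k\ge2$, and the Pauli principle controls the others. Hence $n_f\lesssim1+Q^2$.

We now bound $N_\tau$ from below. For $\tau<\theta_*$, we drop the first and last terms in the second line of Eq. (14), which are positive. The remaining term costs $\lesssim\theta_*[\![\Phi]\!]\sqrt{n_f}$ after integration over $\tau$.

For $\tau>\theta_*$, we insert $\Phi=\Phi_<+\Phi_>$, keep $B^{<\dagger}B^<$, and drop the positive term quadratic in $\Phi_>$. The commutator $[\Phi_<,\Phi_<^\dagger]\lesssim g^2$ costs

$$
g^2\int_{\theta_*}^\infty[\![\psi_\tau]\!]^2d\tau\lesssim g^2(1+n_f).
$$

By Eq. (17), the terms linear in $\Phi_>$ cost

$$
gQ\int_{\theta_*}^\infty\|u_\tau\|\big(\|\beta u_\tau\|+[\![B_\tau^<]\!]\big)d\tau\lesssim gQ+g\theta_*^{-1/4}Q^2 .
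$$

All the $Q^2$ terms have small coefficients, so $\Omega_0+Q^2/2-\langle K_{\sigma\theta}\rangle/L^3\lesssim g^2$. Together with Eq. (16), this shows that in a ground state

$$
Q\lesssim g,\qquad[\![\Phi]\!]\lesssim1,\qquad n_f\lesssim1,\tag{18}
$$

uniformly in $\sigma$. From now on, $\Psi$ is such a ground state.

Two further bounds follow from Eq. (15). First, evaluating $K_{00}-K_{0\theta_*}$ in the ground state of $K_{00}$ involves only times $\tau<\theta_*$. Second, at $\sigma=M$ we have $[\Phi,\Phi^\dagger]\lesssim g^2M^{-3/2}$, so the first line of Eq. (14) can be used directly. These give

$$
\mathcal E_{\theta_*}(0)-\mathcal E_0(0)\lesssim\theta_*,\qquad\Omega_0-\mathcal E_{\theta_*}(M)\lesssim g^2M^{-3/2}.\tag{19}
$$

To extract the correlation energy, we follow $\mathcal E_\theta$ from $\sigma=M$ down to $\sigma=0$. Define $J_\tau=P_\tau+C_\tau\Phi$ and $w=\omega e^{-\sigma\omega}$. Let $\mathcal G$ be the operator

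$$
\mathcal GU=[K_{\sigma\theta},U]+(\omega+\lambda)U .
$$

On the vectors $U(x)\Psi$ it acts as $K_{\sigma\theta}-L^3\mathcal E_\theta+\omega+\lambda$. It is therefore self-adjoint, commutes with $w$, and satisfies $\mathcal G\ge\omega$. The mode $q=0$ can be omitted below because $w$ vanishes there.

The function $\mathcal E_\theta(\sigma)$ is locally Lipschitz. By the Hellmann–Feynman theorem, its derivative is $-{\rm Re}(\omega\Phi,J_\theta)$ almost everywhere. The pull-through formula reads $\mathcal Gb=-ge^{-\sigma\omega/2}J_\theta$. Hence

$$
\mathcal E_\theta'(\sigma)=g^2(J_\theta,w\mathcal G^{-1}J_\theta),\qquad0\le w\mathcal G^{-1}\le1.\tag{20}
$$

As an approximation to $\mathcal G^{-1}J_\theta$ we use

$$
Y=\frac12\int_t^\infty e^{-(\tau-t)(\omega+\lambda)/2}P_\tau\,d\tau,\qquad W=wY .
$$

Its pair wave function is $u_t(k)u_t(p)/D$, where $D=E_k+E_p+\omega_{k+p}+\lambda$. With $\rho=J_\theta-\mathcal GY$, Eq. (20) becomes

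$$
g^{-2}\mathcal E_\theta'={\rm Re}(W,J_\theta)+{\rm Re}(W,\rho)+(\rho,w\mathcal G^{-1}\rho).\tag{21}
$$

From $[\![P_\tau]\!]\lesssim\|u_\tau\|\min(1,\|u_\tau\|)$ we get

$$
[\![Y]\!]\lesssim1,\qquad[\![W]\!]\lesssim1/\sigma,\qquad[\![J_t]\!]\lesssim t^{-3/4}.
$$

The convolution kernel of $\omega e^{-r\omega}$ has $L^1$ norm $\lesssim1/r$. This holds because the one-dimensional lattice heat kernel is unimodal, so its gradient has $L^1$ norm $\lesssim r^{-1/2}$. Consequently the operator norm of $W(x)$ obeys $\|W\|_{\rm op}\lesssim t^{-1/2}/\sigma$.

To estimate $\rho$, we begin with $\rho_t=J_t-\mathcal GY$. Let $T_\tau=u_{\tau+\theta}(\Phi\bar\psi_\theta)$, where the multiplier acts on the whole product. Then $[K_{\sigma\theta},\psi_\tau]=-\xi e^{-\theta E}\psi_\tau-T_\tau$. For each spin, $\{T_\tau,\bar\psi_\tau^\dagger\}=G_\tau\Phi$, with

$$
G_\tau(q)=\|u_{\tau+\theta}\|^2-\tfrac12\|u_{\tau+\theta}-u_{\tau+\theta}(\cdot-q)\|^2 .
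$$

It follows that

$$
[K_{\sigma\theta},P_\tau]=-\sum_s\bar\psi_\tau^\dagger\big(\xi e^{-\theta E}\psi_\tau+T_\tau\big)+G_\tau\Phi.\tag{22}
$$

We add and subtract $\sum_s\bar\psi_\tau^\dagger E\psi_\tau=-2\partial_\tau P_\tau$ and integrate by parts. With $z=e^{-(\tau-t)(\omega+\lambda)/2}$, this gives

$$
\rho_t=\frac12\int_t^\infty\Big[z\sum_s\bar\psi_\tau^\dagger\tilde A_\tau+\big(\|u_\tau\|^2-zG_\tau\big)\Phi\Big]d\tau,\tag{23}
$$

where

$$
\tilde A_\tau=2A_{\tau+2\theta}+E(1-e^{-\theta E})\psi_\tau+\Gamma_\tau,\qquad\Gamma_\tau=T_\tau-\Phi\bar\psi_{\tau+2\theta}.
$$

The first term of $\tilde A_\tau$ contributes $\lesssim gt^{-1/4}$ to $[\![\rho_t]\!]$, by Eq. (18) and the Cauchy–Schwarz inequality. The second has norm $\lesssim\theta\tau^{-2}$ and contributes $\lesssim\theta t^{-7/4}$.

For the third, consider any field with Fourier components $U_k=L^{-3/2}\sum_qF(k,q)\Phi_q\bar\psi_{\theta,k-q}$ and real $F$. Computing $\{U_k,U_k^\dagger\}$ gives

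$$
[\![U]\!]^2+[\![U^\dagger]\!]^2\le2\int_q\|F(\cdot,q)\|^2\langle\Phi_q^\dagger\Phi_q\rangle+g^2\int_pn_p\int_qF(p+q,q)^2 .\tag{24}
$$

Here $n_p=\sum_s\langle\bar\psi_{\theta,p}\bar\psi_{\theta,p}^\dagger\rangle\le2$ and $\int_pn_p=n_f$. For the $\Phi_<$ part of $\Gamma_\tau$, take $F=u_{\tau+\theta}(k)-u_{\tau+\theta}(k-q)$ on $\omega_q\le1$ and use Eq. (11). For the $\Phi_>$ part, bound the two terms of $\Gamma_\tau$ separately, the first by Eq. (24) and the second by $\|u_\tau\|[\![\Phi_>]\!]$. The result is

$$
[\![\Gamma_\tau]\!]\lesssim(g+g^2\tau)\|u_{\tau/2}\|,
$$

which contributes $\lesssim gt^{-1/2}+g^2/\Delta$.

In the last term of Eq. (23), the difference $\|u_\tau\|^2-\|u_{\tau+\theta}\|^2$ integrates to $\lesssim\theta t^{-3/2}$. By Eq. (11) and $1-z\le\sqrt{\tau(\omega+\lambda)}$, the rest of the multiplier is

$$
\lesssim(\tau+\sqrt\tau)\|u_{\tau/2}\|^2\sqrt{\omega+\lambda}.
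$$

It contributes $\lesssim g^2/\Delta$. Altogether,

$$
[\![\rho_t]\!]\lesssim g^{3/4}.\tag{25}
$$

The remaining part of $\rho$ is $J_\theta-J_t=\int_\theta^tS_\tau\,d\tau$, where $S_\tau=-\partial_\tau P_\tau+\frac12\|u_\tau\|^2\Phi$. By Eq. (13),

$$
S_\tau=\frac12\sum_s\Big[\bar\psi_\tau^\dagger A_\tau+\bar\psi_\tau^\dagger\beta\psi_\tau+\tfrac12\Phi\bar\psi_\tau\bar\psi_\tau^\dagger\Big].
$$

For $\tau\ge\theta_*$, Eq. (17) gives $[\![S_\tau]\!]\lesssim\|u_\tau\|\big([\![A_\tau]\!]+[\![B_\tau^<]\!]+1+g^2\|u_\tau\|\big)$. Hence

$$
[\![J_{\theta_*}-J_t]\!]\lesssim g\theta_*^{-1/4}+t^{1/4}+g^2\theta_*^{-1/2}\lesssim t^{1/4}.\tag{26}
$$

When $\theta=0$, the times $\tau<\theta_*$ also occur, but we will need only their overlap with $W$. In this case Eq. (22) gives

$$
S_\tau=-\tfrac12[K_{\sigma0},P_\tau]+\sum_s\Big(\bar\psi_\tau^\dagger\beta\psi_\tau+\tfrac12T_\tau\bar\psi_\tau^\dagger\Big)+\tfrac12\big(\|u_\tau\|^2-G_\tau\big)\Phi .
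$$

We take $\sigma\ge g$ and pair the four terms with $W$ in turn.

1. We move the commutator onto $W$. Since $[\![\,[K_{\sigma0},W]\,]\!]\le[\![w\mathcal GY]\!]\lesssim t^{-3/4}/\sigma$, the overlap is $\lesssim\|u_\tau\|t^{-3/4}/\sigma$.
2. The second term has norm $\lesssim1$, so its overlap is $\lesssim1/\sigma$.
3. The operators $T_\tau$ and $W^\dagger$ commute, because their fermionic factors are all creation operators and $W^\dagger$ is even. By Eq. (24), the overlap is $\lesssim[\![T_\tau^\dagger]\!]\,\|W\|_{\rm op}\sqrt{n_f}\lesssim\|u_\tau\|t^{-1/2}/\sigma$.
4. The last multiplier is $\lesssim\tau^{-1/2}\omega$ by Eq. (11). The overlap is $\lesssim\tau^{-1/2}[\![\sqrt\omega\,W]\!]\,[\![\sqrt\omega\,\Phi]\!]\lesssim\tau^{-1/2}g^2\sigma^{-3/2}$.

Integrating over $\tau<\theta_*$, we find

$$
|(W,J_0-J_{\theta_*})|\lesssim\theta_*^{1/4}t^{-3/4}/\sigma\lesssim t^{1/4}/\sigma.\tag{27}
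$$

To evaluate the main term $(J_t,W)$, we write $\psi_t=Z+\tilde Z^\dagger$, with

$$
Z=\frac12\int_t^\infty A_\tau^<d\tau,\qquad\tilde Z=\frac12\int_t^\infty B_\tau^<d\tau=(v^2\psi_t)^\dagger-\tfrac12\Phi_<^\dagger(E^{-1}\bar\psi_t)^\dagger .
$$

Both fields nearly annihilate $\Psi$. For $\tau\ge1$ the integrands have norm $\lesssim\|u_{\tau/2}\|$, so times beyond $\Delta^{-1}\ln^2(1/g)$ are negligible. On the remaining interval we use Eq. (18), the Cauchy–Schwarz inequality, and $[\![A_\tau-A_\tau^<]\!]\lesssim g^2\|u_\tau\|$. This gives

$$
[\![Z]\!]+[\![\tilde Z]\!]\lesssim g\Delta^{-1/2}\le t .
$$

At equal positions, the canonical anticommutation relations give

$$
\{\tilde Z_\uparrow,\psi_{t\downarrow}^\dagger\}=-C_t\Phi_<^\dagger,\qquad[\tilde Z_\uparrow,W]=-\chi\psi_{t\downarrow},\qquad\chi(p)=\int_k\frac{v_k^2e^{-tE_k}w_{k+p}}D .
$$

Since $w/D\le e^{-\sigma\omega}$, we have $0\le\chi\lesssim\min(1,\sigma^{-3/2})\le1/\sigma$. Substituting $\psi_{t\uparrow}^\dagger=Z_\uparrow^\dagger+\tilde Z_\uparrow$ into $P_t^\dagger$ and moving $\tilde Z_\uparrow$ to the right, we obtain

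$$
(J_t,W)=(\psi_{t\downarrow},\chi\psi_{t\downarrow})+(\psi_{t\downarrow}Z_\uparrow,W)-(\psi_{t\downarrow},W\tilde Z_\uparrow)+C_t(\Phi_>,W).
$$

The last three terms are $\lesssim t^{1/4}/\sigma$, $t^{1/2}/\sigma$, and $g^2t^{-1/2}/\sigma$, respectively. In the first term we make the same substitution for spin $\downarrow$. It yields the contraction $\int_pv_p^2e^{-tE_p}\chi(p)$ and errors $\lesssim t\,\|\chi u_t\|\lesssim t^{1/4}/\sigma$. Thus

$$
|(J_t,W)-j(\sigma)|\lesssim t^{1/4}/\sigma,\qquad j(\sigma)=\int_k\int_p\frac{v_k^2v_p^2\,e^{-t(E_k+E_p)}\,w_{k+p}}D.\tag{28}
$$

Now $\int_g^Mw\,d\sigma=e^{-g\omega}-e^{-M\omega}$. Using $1-e^{-t(E_k+E_p)-g\omega}\le(t+g)D$ and $\int_kv_k^2/E_k\lesssim1$, we find

$$
0\le I-\int_g^Mj\,d\sigma\lesssim t+M^{-3/2}.\tag{29}
$$

We can now combine these estimates. For the upper bound, take $\theta=0$ and drop the last term of Eq. (21), which is nonnegative. For $\sigma\ge g$, Eqs. (25)–(28) give $j-g^{-2}\mathcal E_0'\lesssim t^{1/4}/\sigma$. For $\sigma<g$, we use $\mathcal E_0'\ge0$. Integrating from $0$ to $M$ and applying Eqs. (16) and (29),

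$$
\mathcal E_0(0)-\Omega_0+g^2I\lesssim\theta_*+g^2\big(t^{1/4}+M^{-3/2}\big).
$$

For the lower bound, take $\theta=\theta_*$. Then $[\![\rho]\!]\lesssim t^{1/4}$ by Eqs. (25) and (26). For $\sigma\ge g$, Eq. (21) therefore gives $g^{-2}\mathcal E_{\theta_*}'-j\lesssim t^{1/4}/\sigma+t^{1/2}$. For $\sigma<g$, Eq. (20) gives $g^{-2}\mathcal E_{\theta_*}'\le[\![J_{\theta_*}]\!]^2\lesssim t^{-3/2}$. With Eqs. (19) and (29),

$$
\Omega_0-g^2I-\mathcal E_0(0)\lesssim\theta_*+g^2\big(t^{1/4}+Mt^{1/2}+gt^{-3/2}+M^{-3/2}\big).
$$

Both right sides are $\lesssim g^{2+7/64}$. Since $7/64>1/10$, this proves Eq. (4).

To obtain Eqs. (6) and (7), we pass to fixed density. Because $\Omega$ is concave in $\mu$, it suffices to use Eq. (4) on an interval around the unperturbed maximizer of $\Omega+\mu n$. At a nondegenerate maximum, a smooth perturbation of order $g^2$ shifts the maximal value by its own value there, up to $O(g^4)$.

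For $\nu>2k_F^2$, Eq. (3) makes the gap exponentially small in $1/g^2$. The function $v^2$ reduces to the Fermi sea, and the denominator of $I$ reduces to $\nu-\frac12|k-p|^2$. By Eq. (2),

$$
8\pi\,{\rm Re}f\big(\tfrac12|k-p|\big)=\frac{g^2}{\nu-\frac12|k-p|^2}+O(g^6),
$$

and Eq. (6) follows.

For $\nu=0$, choose units in which $\Delta_n=(g^2n/2)^{1/2}$ equals one, and put $\mu=g^2\eta$. By Eq. (3), $\Omega_{\rm BCS}$ is the minimum over $\Delta$ of $-2\eta\Delta^2+\int_k(\xi-E+\Delta^2/2k^2)$. Expanding in $\mu$,

$$
\Omega_{\rm BCS}+\mu n=\min_\Delta\big[c_0\Delta^{5/2}-2\eta(\Delta^2-1)-g^2\eta\,c_1\Delta^{3/2}\big]+O(g^4).
$$

The coefficients are beta integrals:

$$
c_0=\int_k\Big(k^2-\sqrt{k^4+1}+\frac1{2k^2}\Big)=\frac{\Gamma(3/4)^2}{5\pi^{5/2}},\qquad
c_1=\int_k\Big(1-\frac{k^2}{\sqrt{k^4+1}}\Big)=\frac{\Gamma(1/4)^2}{24\pi^{5/2}}.
$$

The unperturbed maximum is at $\eta=5c_0/8$ and $\Delta=1$, and $5c_0c_1/8=1/96\pi^3$.

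In $I$, evaluated at $\mu=0$ and $\Delta=1$, we integrate over angles and substitute $x=E_k-k^2$ and $y=E_p-p^2$. Then $kv_k^2\,dk=-dx/4$, and $I=\mathcal J/64\pi^4$. Restoring units,

$$
e=c_0\Delta_n^{5/2}-g^2\Delta_n^2\Big(\frac1{96\pi^3}+\frac{\mathcal J}{64\pi^4}\Big)+O\big(g^{21/10}\Delta_n^{79/40}\big).
$$

Since $\Delta_n^2=8k_F^4/(3\pi X)$, this is Eq. (7). The argument of the artanh in Eq. (8) is at most $\frac13\sqrt{(1-x^2)(1-y^2)}$. Convexity then gives $0<\mathcal J<(\pi^2/32)\ln2$, so the coefficient of $-X^{-2}$ lies between $0.70$ and $0.78$.

For the $^6$Li resonance of Ref. [4] at $10^{13}\,{\rm cm}^{-3}$ per spin state, $X\simeq15$. The two terms of Eq. (7) are then about $0.023$ and $-0.003$. These figures are only indicative, since we have not computed the constant in the error term, and its exponent is unlikely to be optimal. Our result also concerns the ground state without background scattering. It does not predict the radio-frequency shifts of the thermal clouds measured in Ref. [4].

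In summary, we have determined the ground-state energy of a Fermi gas near a narrow Feshbach resonance through first order beyond BCS theory, with an error bound that survives the thermodynamic and zero-range limits. The energy-dependent mean-field formula is correct to first order when the molecular level lies above twice the Fermi energy. At lower detuning it is replaced by Eq. (4). On resonance, the attraction cancels the entire free-gas energy as the effective range grows, and the remainder follows the two-term law of Eq. (7).

---

[1] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[2] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).

[3] A. Schwenk and C. J. Pethick, Phys. Rev. Lett. **95**, 160401 (2005).

[4] E. L. Hazlett, Y. Zhang, R. W. Stites, and K. M. O'Hara, Phys. Rev. Lett. **108**, 045304 (2012); arXiv:1112.5977.

[5] T.-L. Ho, X. Cui, and W. Li, Phys. Rev. Lett. **108**, 250401 (2012); arXiv:1105.4627.

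[6] V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) **322**, 2 (2007).

[7] L. M. Schonenberg and G. J. Conduit, Phys. Rev. A **95**, 013633 (2017).

[8] J. Hu, F. Wu, L. He, X.-J. Liu, and H. Hu, arXiv:1907.12527.

[9] Y. Goto, arXiv:2612.22150.

[10] M. R. Christiansen, C. Hainzl, and P. T. Nam, arXiv:2405.01386.

[11] E. L. Giacomelli, C. Hainzl, P. T. Nam, and R. Seiringer, arXiv:2505.22340.

[12] V. Bach, J. Fröhlich, and I. M. Sigal, Adv. Math. **137**, 299 (1998).
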